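# A one-invariant proof of the randomness recycling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draper and Saad proved that an online sequence of distributions with denominators at most $d$ can be sampled exactly from fair coins, with $O(\log(d/\varepsilon))$ bits of memory and an amortized loss of $\varepsilon$ coins per sample. Their bound holds even conditionally on the outputs. We prove this theorem with a three-step sampler and one short induction. The sampler repairs a rounding failure by redrawing its stored random integer instead of recycling it. The range of that integer is then determined by the outputs, and its value is independent of the number of coins spent. In a separate section, the same induction removes $d$ from the cost bound and from the memory kept between rounds.

## 1. The theorem and what is new

Logarithms are to base 2, and $[m]=\{0,\dots,m-1\}$.

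An *online sampler* reads independent fair coins. In round $i$ it receives a distribution $p_i$ on a finite alphabet and outputs a symbol $X_i$. It is *exact* if, for every sequence of targets,
$$\Pr(X_1=x_1,\dots,X_n=x_n)=\prod_{i=1}^n p_i(x_i).$$
Let $T_n$ be the number of coins read in the first $n$ rounds. As in [1], a target with denominator at most $d$ has the form $p(x)=a_x/A$, with integer weights of sum $A\le d$. The weights, or their partial sums, are read-only input.

For $\varepsilon>0$ and $d\ge1$, let $W=W(d,\varepsilon)$ be the least positive integer with
$$2^{W-1}\ \ge\ d+(2W+2)\,d/\varepsilon. \tag{1}$$

**Theorem 1** (Draper–Saad [1, §1.2]). *For every $\varepsilon>0$ and $d\ge 1$ there is an exact online sampler for targets with denominator at most $d$ such that, for every target sequence, every $n\ge1$ and all outputs of positive probability,*
$$\mathbb E[T_n\mid X_1=x_1,\dots,X_n=x_n]\ <\ \sum_{i=1}^n\log\frac1{p_i(x_i)}+\varepsilon n+W. \tag{2}$$
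*It keeps $2W$ bits between rounds and uses $O(W)$ temporary bits. Moreover, $W\sim\log(d/\varepsilon)$ as $d/\varepsilon\to\infty$.*

The final asymptotic is read with $\varepsilon$ bounded above. The same reading is needed in [1], whose proof requires $2^{W-1}\ge d$. For unrestricted $\varepsilon$ we obtain $W\sim\log(d+d/\varepsilon)$.

### Previous results

Knuth and Yao [4] and Han and Hoshi [5] lose only $O(1)$ coins in total, but need unbounded memory. For a fixed rational target, Kozen and Soloviev [6] and Shao and Wang [7] lose $\varepsilon$ coins per sample with $O(1/\varepsilon)$ memory.

The idea of storing a uniform integer $Z\in[M]$ between rounds is credited in [1] to Jacques (2004). Mennucci [8] and Ömer and Pacher [9] analysed it for uniform targets. Draper and Saad extended it to all rational targets and proved Theorem 1.

Draper, Harris and Saad [2] later treated computable real probabilities. They obtain total loss at most $\varepsilon n+11\log(n+2)$ with $O(\log\min\{n,1/\varepsilon\})$ persistent bits. That bound is averaged over the outputs, so it does not imply (2). Draper and Saad [3] proved that $\Omega(\log(1/\varepsilon))$ persistent bits are necessary. The only earlier proof of Theorem 1 that I know is the one in [1].

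### What is new

The contribution is the proof in Section 2. It removes the two difficulties of the original argument.

1. **The range is random.** After a rejection, the samplers of [1, 9] keep the leftover randomness and try again with a new range. So $M$ remains random even when the outputs are known. We keep the range and redraw the value. Given the outputs, $M$ is then a constant.

2. **The bound conditions on the future.** To prove (2) by adding the costs of the rounds, one must show that later outputs do not bias earlier costs. We instead maintain that $Z$ is *independent of the total coin count*. Each output is a function of $Z$, so revealing it does not change the distribution of that count.

The other ingredients are known. Steps 1 and 3 below are those of a range decoder [10], and appear in [1] as refilling and splitting. Crediting the state with $\log M$ bits follows [1, 9]. The proof uses no result from these papers.

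## 2. Proof of Theorem 1

### The sampler

The state is a pair of integers $(Z,M)$, initially $(0,1)$. On receiving a target $p$ with weight sum $A\le d$, do the following.

> 1. **Fill.** While $M<2^{W-1}$, read a coin $c$ and set $(Z,M)\leftarrow(2Z+c,\,2M)$.
> 2. **Trim.** Round $M$ down to a multiple of $A$. While $Z\ge M$, overwrite $Z$ with $W$ fresh coins.
> 3. **Split.** Cut $[M]$ into consecutive blocks, one of length $Mp(x)$ for each symbol $x$. Output the symbol whose block contains $Z$. Replace $Z$ by its offset in that block, and $M$ by the length of the block.

### The invariant

Let $T$ be the number of coins read so far. The unread coins are always fair and independent of the run so far.

**Claim.** *Let $n\ge0$ and $\pi=\prod_{i\le n}p_i(x_i)>0$. The event $B=\{X_1=x_1,\dots,X_n=x_n\}$ has probability $\pi$. Conditionally on $B$, after round $n$,*

$$M\text{ is a constant, and }Z\text{ is uniform on }[M]\text{ and independent of }T, \tag{$*$}$$

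*and the quantity $D=\mathbb E T-\log M$ is at most $\log(1/\pi)+\varepsilon n$.*

*Proof.* For $n=0$ we have $T=Z=0$ and $M=1$. Assume the claim for $n$, condition on $B$, and follow round $n+1$ with target $p$.

**Fill preserves $(*)$ and $D$.** The number of doublings is a constant. Each appends an independent fair bit to $Z$, and adds 1 to both $T$ and $\log M$.

**Trim preserves $(*)$ and adds at most $\varepsilon$ to $D$.** Suppose it rounds $M$ down to $N$. Since $M\ge 2^{W-1}$ and $M-N<d$, condition (1) gives $N>(2W+2)d/\varepsilon$. Hence
$$u:=\frac{M-N}{N}<\frac{\varepsilon}{2W+2}.$$

Let $Z_0=Z$, and let $Z_1,Z_2,\dots$ be the successive words of $W$ unread coins. Let $R$ be the first index with $Z_R<N$. The loop is entered with probability $(M-N)/M$, and each redraw succeeds with probability $N/2^W$. Therefore
$$\mathbb E R=\frac{M-N}{M}\cdot\frac{2^W}{N}\le 2u.$$

With $T$ the count before this step, we have for $z\in[N]$
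$$\Pr(T=t,\ R=r,\ Z_R=z)=\Pr(T=t)\,\Pr(Z_r=z)\prod_{j<r}\Pr(Z_j\ge N).$$
This does not depend on $z$, because each $Z_r$ is uniform on a set containing $[N]$. So $Z_R$ is uniform on $[N]$ and independent of the new count $T+WR$, which is $(*)$. The increase in $D$ is
$$W\,\mathbb E R+\log(1+u)\ \le\ (2W+2)u\ <\ \varepsilon.$$

**Split outputs $x$ with probability $p(x)$. Given that output, it preserves $(*)$ and adds $\log(1/p(x))$ to $D$.** The output is $x$ exactly when $Z$ lies in a fixed block of length $Mp(x)$, which has probability $p(x)$. By $(*)$, conditioning on this event leaves the distribution of $T$ unchanged, and leaves $Z$ uniform on the block and independent of $T$. The step multiplies $M$ by $p(x)$.

Together the three steps prove the claim for $n+1$. ∎

### Conclusion

The claim gives exactness, since a symbol of probability zero has an empty block. We always have $M<2^W$, so $\mathbb E[T_n\mid B]=D+\log M<D+W$. This gives (2).

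The state consists of two $W$-bit integers. A round needs one division by $A$ and one scan of the weights, subtracting block lengths from $Z$ until its block is found. All the integers involved are below $2^W$, so the temporary space is $O(W)$.

Finally, put $K=d+d/\varepsilon$. Condition (1) holds at $W\ge2$ and fails at $W-1$, so
$$K<2^W<8WK.$$
Thus $W\sim\log K$ as $K\to\infty$. For bounded $\varepsilon$ we have $\log K=\log(d/\varepsilon)+O(1)$. This proves Theorem 1. ∎

## 3. Comparison and remarks

The table lists each part of the original proof and what replaces it.

| In [1] | Here |
|---|---|
| Four merging and splitting propositions and four subroutines (§§2, 3.1, 3.2) | Three steps on one pair of integers |
| A binary-entropy loss summed over a random number of iterations with random ranges, with an induction to justify conditioning on the result (§3.3) | The mean of one geometric variable |
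| Transfer of the bound from uniform to general targets (§3.4) | Not needed |
| Nested conditional expectations, independence from the outputs of other rounds, and telescoping (§3.5) | The invariant $(*)$ |
| Inverting $H_{\rm b}(\delta)/(1-\delta)$, where $H_{\rm b}$ is binary entropy, to choose $W$ (§3.6) | Inequality (1) |

**The price of redrawing.** Discarding a rejected value affects only a lower-order term, which the theorem does not specify. For small $\varepsilon$, our $W$ is $\log(d/\varepsilon)+\log\log(d/\varepsilon)+O(1)$. The choice in [1] has $\log\log(1/\varepsilon)$ as its second term.

**Adaptive targets.** If $p_{n+1}$ is a function of the earlier outputs, it is constant on $B$, and the proof is unchanged. If the targets also depend on outside randomness independent of the coins, condition on that randomness first. Averaging (2) then gives the Shannon form
$$\mathbb E T_n<\sum_{i\le n}\mathbb E H(p_i)+\varepsilon n+W.$$

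**Counting coins.** Formally, [1] charges a round for the shortest prefix of coins that determines its output and next state. For our sampler this is exactly the prefix it reads. Indeed, Split is injective, and flipping the last coin read changes the last candidate for $Z$. Either this different value is accepted, or later coins can produce any value in $[N]$. Here $N\ge2$, because $N>M/2\ge1$. So the last coin read is always needed.

## 4. The same invariant removes the denominator

This section is not needed for Theorem 1. It combines redrawing with an idea of Draper, Harris and Saad [2]: find the output first, then rescale its interval and round inwards. For rational targets, this gives their denominator-free memory together with the conditional bound (2).

**Theorem 2.** *Let $\varepsilon>0$ and $W=W(2,\varepsilon/2)$, so that $W\sim\log(1/\varepsilon)$ as $\varepsilon\to0$. There is an exact online sampler for arbitrary rational targets that satisfies (2) and keeps $2W$ bits between rounds. On a target with weight sum $A$ it uses $O(W+\log A)$ temporary bits.*

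*Proof.* Start from $(Z,M)=(0,1)$. In each round let $c_1,c_2,\dots$ be the unread coins, and put $Y=Z+(0.c_1c_2\dots)_2$. Reading $j$ coins locates $Y$ in a dyadic interval of length $2^{-j}$. We take all intervals to be half-open and ignore null events. Cut the real interval $[0,M)$ into consecutive intervals $J_x$ of lengths $Mp(x)$.

> 1. Read coins until the dyadic interval lies inside one $J_x$. Output $x$.
> 2. Choose the integer $k\ge0$ with $L:=2^kMp(x)\in[2^{W-1},2^W)$. If fewer than $k$ coins have been read in this round, read up to $c_k$. Let $[\alpha,\alpha+N)$ be the largest interval with integer endpoints inside $2^kJ_x$. Set $(Z,M)\leftarrow(\lfloor2^kY\rfloor-\alpha,\ N)$.
> 3. While $Z\notin[N]$, overwrite $Z$ with $W$ fresh coins.

We prove the same Claim by induction. Below, $M$ and $T$ denote their values at the start of the round.

By $(*)$, $Y$ is uniform on $[0,M)$ and independent of $T$. So $Y\in J_x$ has probability $p(x)$. Condition on this event. Then $k$, $L$ and $N$ are constants, and (1) gives
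$$2^W>L\ge N>L-2\ge(8W+8)/\varepsilon.$$

*Cost.* For $j\ge0$, step 1 reads more than $k+j$ coins only if $2^kY$ is within $2^{-j}$ of an endpoint of $2^kJ_x$. This has probability at most $2^{1-j}/L$. So step 1 halts almost surely with output $x$, and steps 1 and 2 together read at most $k+4/L$ coins on average. Step 3 reads on average
$$W\cdot\frac{L-N}{L}\cdot\frac{2^W}{N}\le \frac{4W}N$$
coins. Also
$$k+\log M-\log N=\log\frac1{p(x)}+\log\frac LN\le\log\frac1{p(x)}+\frac4N.$$
Hence $D$ grows by at most $\log(1/p(x))+(4W+8)/N\le\log(1/p(x))+\varepsilon$.

*Invariant.* Given $2^kY\in[\alpha,\alpha+N)$, the round reads exactly $k$ coins, and the new $Z$ is uniform on $[N]$ and independent of $T$. The complementary event is determined by the coins read before step 3. Given that event, the new $Z$ comes from rejection sampling with fresh coins. As in Trim, it is uniform on $[N]$ and independent of the total count. Thus $(*)$ holds in both cases with the same $N$, and so holds overall. The Claim follows, and with it exactness and (2).

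*Space.* Put $h=W+\lceil\log A\rceil$. Since $Mp(x)\ge1/A$, we have $k\le h$, so step 2 needs at most the first $h$ coins. Store only these.

All endpoints of the intervals $J_x$ are multiples of $1/A$. So if step 1 has not stopped after $h$ coins, exactly one endpoint lies in the interior of the current dyadic interval. Its relative position there is $r/A$ for an integer $0<r<A$. Each further coin $c$ replaces $r$ by $2r-cA$. The step stops to the right of that endpoint when $r\le0$, and to its left when $r\ge A$. This uses $O(W+\log A)$ bits. ∎
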